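\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\title{Castling equivalence and unimodular frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X_1,D_1)$ and $(X_2,D_2)$ be castling equivalent linear free divisors. Bischoff proved that their twisted fundamental groupoids become Morita equivalent once the singular loci of the divisors are removed. We give a simpler proof. For a single castling transformation, an open subset of $SL(n,\C)$ fibres over both sides with simply connected fibres, and the two divisors have the same preimage. The theorem follows at once from this. We also shorten Bischoff's proof of Mebkhout's extension theorem for weighted homogeneous plane curves.
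\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a free divisor in a complex manifold $X$, in the sense of Saito \cite{Saito}. Flat connections with logarithmic poles along $D$ are the representations of a holomorphic Lie groupoid $\Pi(X,D)$, the twisted fundamental groupoid. Removing the singular locus $D^s$ leaves a smooth hypersurface $D^\times=D\setminus D^s$ in $X^\times=X\setminus D^s$, and one may ask which logarithmic flat connections on $(X^\times,D^\times)$ come from $(X,D)$. For plane curves they all do, by a theorem of Mebkhout \cite{Mebkhout}. In higher dimensions, Bischoff \cite{Castling} produced counterexamples from the castling transformations of Sato and Kimura \cite{SK}, which take linear free divisors to linear free divisors \cite{GMS}. His main result \cite[Theorem 4.1]{Castling} is that the Morita equivalence class of $\Pi(X^\times,D^\times)$ is a castling invariant. Connections can therefore be moved from one divisor to another, and they may lose their extendability on the way. The purpose of this paper is to give a simpler proof of that result, which appears below as Theorem \ref{main}.

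\subsection*{Castling equivalence}

A castling transformation replaces $r$-tuples of vectors in an $n$-dimensional representation $V$ of a group $G$ by $(n-r)$-tuples of covectors. The proof in \cite{Castling}, which is the only one we know of, presents both groupoids as action groupoids and divides them by special linear groups. This leaves two $\C^*$-bundles over a Grassmannian, each with an action of the universal cover $\tilde G$. The tautological exact sequence identifies the bundles, but the two actions differ by the determinant character. To repair this, one locates the scalars in $\tilde G$, splits $\tilde G$ as a product $\C\times K$, and reparametrises the first factor by $r/(r-n)$.

We use a common fibre bundle in place of a common quotient. There are two steps.
\begin{enumerate}
\item Twisted fundamental groupoids pull back along fibre bundles with simply connected fibres (Lemma \ref{pullback}).
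\item A matrix $g\in SL(n,\C)$ gives a point on each side of the castling transformation, namely the first $r$ columns of $g$ and the last $n-r$ rows of $g^{-1}$. Both maps have simply connected fibres, and they pull the two divisors back to the same hypersurface.
\end{enumerate}
The group $G$ serves only to recognise the divisors. No two actions of it on the bundle are ever compared, so the determinant character does not arise, and neither the universal cover nor its splitting is needed.

The first step is a known principle. It lies behind Ginzburg's weak Morita equivalence of Lie algebroids \cite{Ginzburg}, and is stated for general integrable algebroids by Garmendia and Zambon \cite[Lemma 1.14]{GZ}. We include its short proof. The duality of Grassmannians used in the second step is the basis of castling in \cite{SK}, and the idea of detecting $X^\times$ by the codimension of orbits is taken from \cite{Castling}. Our contribution is to realise the equivalence on $SL(n,\C)$.

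\subsection*{Mebkhout's extension}

The other theorem of \cite{Castling} is the weighted homogeneous case of Mebkhout's result. It is proved there by making the bundle $\C^*$-equivariant and then splitting it. In Section \ref{curves}, which is independent of the castling argument, we keep this plan but use lighter tools. A matrix logarithm replaces the Jordan decomposition for groupoid representations from \cite{Normal}, and the standard device of a branched cover replaces the orbifold splitting theorem of Martens and Thaddeus \cite{MT}.

\section{Twisted fundamental groupoids}

In this section we fix definitions and prove the pullback lemma. All manifolds and groupoids are holomorphic, hypersurfaces are closed and reduced, and simply connected spaces are connected.

A hypersurface $D\subset X$ is \emph{free} if the sheaf $T_X(-\log D)$ of vector fields tangent to its smooth part is locally free. Smooth hypersurfaces are free. For a free divisor, $T_X(-\log D)$ is an integrable Lie algebroid, and $\Pi(X,D)$ is defined to be its integration with simply connected source fibres (see \cite[Section 3.2]{Normal}). We will use Lie's second theorem \cite{MX,MM}: if $\cG$ has simply connected source fibres, then every Lie algebroid morphism $Lie(\cG)\to Lie(\cG')$ integrates to a unique groupoid morphism $\cG\to\cG'$.

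The pullback of a Lie groupoid $\cG\rightrightarrows X$ along a surjective submersion $p:Y\to X$ is the Lie groupoid over $Y$ given by
\[
p^!\cG=\{(y',\gamma,y)\in Y\times\cG\times Y \mid t(\gamma)=p(y'),\ s(\gamma)=p(y)\}.
\]
A \emph{Morita equivalence} between $\cG_1\rightrightarrows X_1$ and $\cG_2\rightrightarrows X_2$ is specified by surjective submersions $p_i:Y\to X_i$ and an isomorphism $p_1^!\cG_1\cong p_2^!\cG_2$ over $Y$. Morita equivalences can be composed, and they induce equivalences between categories of representations (see \cite[Chapter 5]{MM}).

\begin{lemma}\label{pullback}
Let $p:Y\to X$ be a fibre bundle with simply connected fibres and let $D\subset X$ be a smooth hypersurface. Then there is a canonical isomorphism $p^!\Pi(X,D)\cong\Pi(Y,p^{-1}(D))$ over $Y$.
\end{lemma}

\begin{proof}
The source fibre of $p^!\Pi(X,D)$ at $y$ is the pullback of the bundle $p$ along $t:s^{-1}(p(y))\to X$. Its base and fibre are simply connected, so it is simply connected.

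Its tangent space at the identity arrow consists of the pairs $(v,a)\in T_yY\oplus T_X(-\log D)|_{p(y)}$ such that $v$ and $a$ have the same image in $T_{p(y)}X$. These spaces form the Lie algebroid of $p^!\Pi(X,D)$, with anchor $(v,a)\mapsto v$. In local coordinates with $p(x,w)=x$ and $D=\{x_1=0\}$, this algebroid has a frame which the anchor sends to
\[
x_1\partial_{x_1},\ \partial_{x_2},\ \dots,\ \partial_{x_k},\ \partial_{w_1},\ \dots,\ \partial_{w_l}.
\]
Away from $D$ the same holds without the factor $x_1$. Hence the anchor, which preserves brackets, identifies the algebroid with $T_Y(-\log p^{-1}(D))$. By Lie's second theorem, this identification integrates to a unique isomorphism of groupoids.
\end{proof}

\section{Castling equivalence}

Let $V$ be an $n$-dimensional representation of a linear algebraic group $G$ and let $1\le r<n$. A \emph{castling transformation} passes between the representations
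\begin{equation}\label{castle}
X_1=\Hom(\C^r,V)=V^r,\qquad X_2=\Hom(\C^{n-r},V^*)=(V^*)^{n-r}
\end{equation}
of $G\times SL(r,\C)$ and $G\times SL(n-r,\C)$, respectively. This relation is symmetric. As in \cite{SK}, representations may be identified by a linear isomorphism which matches the images of the groups.

A free divisor $D$ in a vector space $X$ is \emph{linear} if $T_X(-\log D)$ has a basis of linear vector fields. Its \emph{group} $\Gamma$ is the identity component of the stabiliser of $D$ in $GL(X)$. This group contains the scalars, and its Lie algebra is the space of linear logarithmic vector fields \cite[Lemma 2.2]{GMNS}. Two linear free divisors are \emph{castling equivalent} if the representations of their groups are joined by a finite chain of castling transformations.

For any representation $X$ of a linear algebraic group $\Gamma$, let $c(x)$ denote the codimension of the orbit $\C^*\Gamma x$ in $X$, where $\C^*$ acts by scalars.

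\begin{lemma}\label{strata}
If $(X,D)$ is a linear free divisor with group $\Gamma$, then
\begin{equation}\label{codim}
X^\times=\{c\le 1\},\qquad D^\times=\{c=1\}.
\end{equation}
\end{lemma}

\begin{proof}
The tangent space at $x$ to the orbit $\C^*\Gamma x=\Gamma x$ consists of the values at $x$ of all logarithmic vector fields. This is $T_xX$ if $x\notin D$, and $T_xD$ if $x\in D^\times$. If $x\in D^s$, then the orbit lies in $D^s$, which has codimension at least $2$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1]{Castling}}]\label{main}
If $(X_1,D_1)$ and $(X_2,D_2)$ are castling equivalent linear free divisors, then $\Pi(X_1^\times,D_1^\times)$ and $\Pi(X_2^\times,D_2^\times)$ are Morita equivalent. The equivalence attached to a chain of castling transformations is unique up to rescaling of $X_1$.
\end{theorem}

\begin{proof}
Define $X^\times$ and $D^\times$ by \eqref{codim} for every representation in the chain. By Lemma \ref{strata} and induction, it suffices to treat a single transformation \eqref{castle}. We assume that $X_1^\times$ is open and that $D_1^\times$ is a smooth hypersurface in it. We must show the same for $X_2$ and construct the equivalence.

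Choose a volume form $\omega$ on $V$, and let $Y\cong SL(n,\C)$ be the manifold of bases $e=(e_1,\dots,e_n)$ with $\omega(e_1,\dots,e_n)=1$. Writing $(e^1,\dots,e^n)$ for the dual basis, set
\[
p_1(e)=(e_1,\dots,e_r)\in X_1,\qquad p_2(e)=(e^{r+1},\dots,e^n)\in X_2 .
\]
The image of $p_i$ is the open set $I_i\subset X_i$ of linearly independent tuples, since such a tuple can be completed to a basis and one of the added elements can be scaled to correct the volume. Thus $p_i:Y\to I_i$ is an equivariant map of $SL(V)$-homogeneous spaces, and hence a fibre bundle. The fibres of $p_1$ and $p_2$ are isomorphic to the stabilisers
\[
\begin{pmatrix}1_r&*\\0&SL(n-r,\C)\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}SL(r,\C)&*\\0&1_{n-r}\end{pmatrix}.
\]
As a manifold, each is the product of a vector space and a special linear group, so it is simply connected.

Next we compare the divisors. Let $x\in I_1$ span the subspace $W\subset V$. Since $\C^*SL(r,\C)=GL(r,\C)$, the orbit defining $c(x)$ is the full preimage of $G\cdot W$ under the submersion $I_1\to Gr(r,V)$. So $c(x)$ is the codimension of $G\cdot W$ in the Grassmannian. The same holds for $I_2\to Gr(n-r,V^*)$. The span of $p_2(e)$ is the annihilator of the span of $p_1(e)$, and taking annihilators is a $G$-equivariant isomorphism between the two Grassmannians. Therefore
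\[
c\circ p_1=c\circ p_2 .
\]
The sets $X_1\setminus I_1$ and $X_2\setminus I_2$ of dependent tuples are invariant and have codimensions $n-r+1$ and $r+1$, so $c\ge2$ on them. Hence $X_i^\times\subset I_i$, and
\[
Y^\times:=p_1^{-1}(X_1^\times)=p_2^{-1}(X_2^\times),\qquad
Z:=p_1^{-1}(D_1^\times)=p_2^{-1}(D_2^\times).
\]
Being open and being a smooth hypersurface can both be tested after pullback along a surjective submersion, so $(X_2^\times,D_2^\times)$ inherits these properties. Lemma \ref{pullback} now gives the Morita equivalence
\[
p_1^!\,\Pi(X_1^\times,D_1^\times)\;\cong\;\Pi(Y^\times,Z)\;\cong\;p_2^!\,\Pi(X_2^\times,D_2^\times).
\]

Finally, $\omega$ was our only choice. For $\lambda,\mu\in\C^*$, the map
\[
e\mapsto(\lambda e_1,\dots,\lambda e_r,\mu^{-1}e_{r+1},\dots,\mu^{-1}e_n)
\]
takes the manifold $Y$ for $\omega$ to the one for $\lambda^{-r}\mu^{n-r}\omega$, while multiplying $p_1$ by $\lambda$ and $p_2$ by $\mu$. Taking $\mu=1$ shows that any change of $\omega$ amounts to a rescaling of $X_1$. Taking $\lambda^r=\mu^{n-r}$ shows that so does any rescaling of $X_2$. All the choices along a chain are therefore absorbed by a rescaling of its first member.
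\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary 4.2]{Castling}}]
For a linear free divisor $(X,D)$, the category of logarithmic flat connections on $(X^\times,D^\times)$ depends, up to equivalence, only on the castling class. Across a single transformation, $\nabla_1$ corresponds to $\nabla_2$ exactly when $p_1^*\nabla_1\cong p_2^*\nabla_2$.
\end{corollary}

\begin{remark}
Uniqueness in Theorem \ref{main} has the same meaning as in \cite{Castling}: it describes the dependence of the construction on its choices. It cannot refer to all Morita equivalences. For instance, permuting the coordinates of $\{xyz=0\}\subset\C^3$ permutes the orbits of codimension one, which no rescaling does.
\end{remark}

\begin{remark}
Contracting $\omega$ with $e_1\wedge\dots\wedge e_r$ gives $e^{r+1}\wedge\dots\wedge e^n$, so $Y$ lies over the identification of determinant bundles used in \cite{Castling}. When $r=1$, this says that $p_1=\pi\circ p_2$, where $\pi:X_2\to V$ is given by the signed maximal minors. Connections are then transported by $\pi^*$. This is the description from which non-extendable connections are obtained in \cite[Proposition 4.3]{Castling}.
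\end{remark}

\begin{remark}
Freeness entered only through Lemma \ref{strata}, and we did not need the result of \cite{GMS} that castling preserves it. In any representation with a dense orbit, $\{c\le1\}$ is open and $\{c=1\}$ is a finite union of orbits, each closed in $\{c\le1\}$. Hence $\{c=1\}$ is a smooth hypersurface, possibly empty. With \eqref{codim} as the definition of $(X^\times,D^\times)$, the proof therefore applies to all castling equivalent prehomogeneous vector spaces.
\end{remark}

\begin{example}
Take $G=(\C^*)^3$, $V=\C^3$ and $r=1$, so that $D_1=\{xyz=0\}$. For $g\in Y=SL(3,\C)$, the point $p_1(g)$ is the first column of $g$, and $p_2(g)$ consists of the last two rows of $g^{-1}$. By Cramer's rule, the entries of $p_1(g)$ are the signed $2\times2$ minors of $p_2(g)$, and $D_2\subset\C^6$ is cut out by the product of these minors. The set $Y^\times$ consists of the matrices with at most one zero in the first column, and $Z$ of those with exactly one.
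\end{example}

\section{Weighted homogeneous plane curves}\label{curves}

In this section $X^\times=\C^2\setminus\{0\}$ and $E=px\partial_x+qy\partial_y$, where $p$ and $q$ are positive integers. We begin with a statement which involves neither a divisor nor flatness.

\begin{proposition}\label{extend}
Let $F$ be a holomorphic vector bundle on $X^\times$. Suppose that its sheaf of sections carries a $\C$-linear operator $\delta$ with $\delta(fs)=E(f)s+f\delta(s)$ for all local functions $f$ and sections $s$. Then $F$ extends to a vector bundle on $\C^2$.
\end{proposition}

\begin{proof}
Let $m$ be the rank of $F$. Solving the linear equation $\delta s=0$ along the flow $(e^{pt}x,e^{qt}y)$ of $E$ lifts this flow to a holomorphic action $\psi_t$ of $\C$ on $F$. The automorphism $M=\psi_{2\pi i}$ covers the identity and commutes with every $\psi_t$. The coefficients of its characteristic polynomial extend to $\C^2$ by Hartogs' theorem. They are constant on flow lines, all of which approach the origin, so they are constant. Choose a polynomial $h$ which agrees to order $m$ with a local branch of $\frac1{2\pi i}\log$ at each eigenvalue of $M$. Then $\exp(2\pi i\,h(M))=M$ on every fibre, and $h(M)$ commutes with $\psi_t$. Hence $\psi_t\circ\exp(-t\,h(M))$ is an action of period $2\pi i$, and $F$ is $\C^*$-equivariant.

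The finite map $\rho:X^\times\to X^\times$, $\rho(u,v)=(u^p,v^q)$, intertwines scalar multiplication with the weighted action. So $\rho^*F$ descends to $\mathbb{P}^1$, where it is a sum of line bundles $\cO(k)$ by Grothendieck's theorem \cite{Grothendieck}. These pull back to trivial bundles on $X^\times$, so $\rho^*F$ is trivial. Since $\rho_*\cO$ is free on the monomials $u^av^b$ with $0\le a<p$ and $0\le b<q$, we obtain
\[
F^{\oplus pq}\cong F\otimes\rho_*\cO\cong\rho_*\rho^*F\cong\cO^{\oplus mpq}.
\]
Thus $F$ is the image of an idempotent holomorphic matrix on $X^\times$. By Hartogs' theorem this matrix extends to an idempotent on $\C^2$, whose image is the required bundle.
\end{proof}

\begin{theorem}[{\cite{Mebkhout}, \cite[Theorem 3.2]{Castling}}]
Let $D\subset\C^2$ be a curve which is weighted homogeneous for $E$, and let $H$ be a connected complex reductive group. Then the restriction functor between categories of $H$-representations
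\[
\Rep(\Pi(\C^2,D),H)\to\Rep(\Pi(X^\times,D\cap X^\times),H)
\]
is an equivalence.
\end{theorem}

\begin{proof}
Plane curves are free \cite{Saito}, and we view representations as logarithmic flat connections on principal $H$-bundles. By Hartogs' theorem, a holomorphic map from a punctured ball in $\C^2$ to an affine variety extends uniquely over the origin. Applied to maps into $H$, this extends morphisms of connections, and the extensions are horizontal by continuity. So restriction is fully faithful.

Now let $(P,\nabla)$ be a logarithmic flat connection on $X^\times$. Embed $H$ as a closed subgroup of $GL(m,\C)$, and let $F$ be the associated vector bundle. Since $E$ is logarithmic, Proposition \ref{extend} applies with $\delta=\nabla_E$, so $F$ is trivial on a punctured ball. There the reduction $P$ is given by a map to $GL(m,\C)/H$. This quotient is affine because $H$ is reductive, so the map extends, and with it $P$. After trivialising $P$ and $\Omega^1(\log D)$ near the origin, the coefficients of $\nabla$ extend by Hartogs' theorem. The extended connection is flat by continuity.
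\end{proof}

\begin{thebibliography}{99}

\bibitem{Normal} F.~Bischoff. Normal forms and moduli stacks for logarithmic flat connections. arXiv:2209.00631, 2022.

\bibitem{Castling} F.~Bischoff. Castling equivalence for logarithmic flat connections. arXiv:2306.17802, 2023.

\bibitem{GZ} A.~Garmendia and M.~Zambon. Hausdorff Morita equivalence of singular foliations. arXiv:1803.00896, 2018.

\bibitem{Ginzburg} V.~L. Ginzburg. Grothendieck groups of Poisson vector bundles. \emph{J. Symplectic Geom.}, 1(1):121--170, 2001.

\bibitem{GMNS} M.~Granger, D.~Mond, A.~Nieto-Reyes, and M.~Schulze. Linear free divisors and the global logarithmic comparison theorem. \emph{Ann. Inst. Fourier}, 59(2):811--850, 2009.

\bibitem{GMS} M.~Granger, D.~Mond, and M.~Schulze. Free divisors in prehomogeneous vector spaces. \emph{Proc. Lond. Math. Soc. (3)}, 102(5):923--950, 2011.

\bibitem{Grothendieck} A.~Grothendieck. Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann. \emph{Amer. J. Math.}, 79:121--138, 1957.

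\bibitem{MX} K.~C.~H. Mackenzie and P.~Xu. Integration of Lie bialgebroids. \emph{Topology}, 39(3):445--467, 2000.

\bibitem{MT} J.~Martens and M.~Thaddeus. Variations on a theme of Grothendieck. arXiv:1210.8161, 2012.

\bibitem{Mebkhout} Z.~Mebkhout. Le th\'eor\`eme de positivit\'e, le th\'eor\`eme de comparaison et le th\'eor\`eme d'existence de Riemann. In \emph{\'El\'ements de la th\'eorie des syst\`emes diff\'erentiels g\'eom\'etriques}, S\'emin. Congr. 8, pages 165--310. Soc. Math. France, 2004.

\bibitem{MM} I.~Moerdijk and J.~Mr\v{c}un. \emph{Introduction to foliations and Lie groupoids}. Cambridge University Press, 2003.

\bibitem{Saito} K.~Saito. Theory of logarithmic differential forms and logarithmic vector fields. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 27(2):265--291, 1980.

\bibitem{SK} M.~Sato and T.~Kimura. A classification of irreducible prehomogeneous vector spaces and their relative invariants. \emph{Nagoya Math. J.}, 65:1--155, 1977.

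\end{thebibliography}

\end{document}
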